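\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\begin{frontmatter}
\title{Global Queries: Connectivity Takes $\Theta(\log n)$ Matrix--Vector Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auza and Lee showed that the connectivity of an $n$-vertex graph can be decided from $O(\log^4 n)$ products of its adjacency matrix with Boolean vectors, and by a quantum algorithm making $O(\log^5 n)$ cut queries. We prove what is, to our knowledge, the first superconstant quantum lower bound in either model: $\Omega(\log n)$ queries are necessary, even when the graph is a disjoint union of cycles. The proof weights each permutation $\pi$ by $\det(I-tP_\pi)$ and shows that the averaged acceptance probability is a polynomial of low degree in $t$. We also give a randomised algorithm which finds all connected components with $O(\log n)$ products. The matrix--vector complexity of connectivity is therefore $\Theta(\log n)$, for randomised and quantum algorithms alike. For quantum cut queries, we obtain $\Theta(\log n)$ on graphs of bounded degree and an upper bound of $O(\log^2 n)$ on all simple graphs.
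\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Context}

\paragraph{Global Queries} In the usual query models for graphs, a question concerns one vertex or one pair of vertices. A \emph{global} query may depend on all the edges at once. Let $A$ be the adjacency matrix of a graph on $n$ vertices, and let $x\in\{0,1\}^n$. A \emph{matrix--vector query} returns $Ax$. Such queries were studied by Sun, Woodruff, Yang and Zhang \cite{SWYZ19}, and in the quantum setting by Childs, Hung and Li \cite{CHL21}. A \emph{cut query} returns only the number $x^{T}A(\ind-x)$ of edges leaving the support of $x$. This is the evaluation oracle of a basic submodular function \cite{RSW18}.

\paragraph{Connectivity} A classical algorithm can decide connectivity with $O(n)$ cut queries \cite{AEG22}, and it needs $\Omega(n/\log n)$ of them \cite{BFS86}. Lee, Santha and Zhang \cite{LSZ21} discovered that a quantum algorithm needs only $O(\log^6 n)$. Auza and Lee \cite{AL21} then found a spanning forest with $O(\log^4 n)$ classical matrix--vector queries, and deduced the bound $O(\log^5 n)$ for quantum cut queries.

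These works left the complexity of connectivity undetermined in both models. As far as we know, it was not even excluded that a constant number of quantum queries suffices. The lower bound of \cite{SWYZ19} concerns one-sided products with a bipartite adjacency matrix, and its instances are solved by one product with the full matrix \cite{AL21}.

The usual route to lower bounds is communication complexity. Simulating one query takes on the order of $n$ bits or qubits, even on graphs of bounded degree, so the linear communication bounds of \cite{BFS86,IKL12} yield only a constant. Zhang \cite{Zha26} recently proved that $r$-round classical protocols need $\Omega((n\log n)/r)$ bits. Through this simulation, his bound gives at best $\Omega(\sqrt{\log n})$ classical queries, and it does not apply to quantum algorithms.

\subsection{Outline}

We determine in this paper the matrix--vector complexity of connectivity up to a constant factor. Our main result is the following.

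\begin{theorem}\label{thm:main}
Let $n\geqslant 8$.
\begin{enumerate}
\item Every quantum algorithm which decides, with error at most $1/3$, whether a simple $2$-regular graph on $n$ vertices is connected makes at least $\frac18\log_2(n/144)$ matrix--vector queries. The same bound holds for cut queries.
\item There is a randomised algorithm which makes $O(\log n)$ matrix--vector queries to any graph with non-negative weights, and outputs its connected components with probability at least $1-1/n$.
\item If the weights are integers and all weighted degrees are at most a known $\Delta\geqslant 1$, a quantum algorithm achieves the same with $O(\log n\cdot\log(\Delta+1))$ cut queries.
\end{enumerate}
\end{theorem}

For cut queries the bounds match when $\Delta$ is bounded. We do not close the gap between $\log n$ and $\log^2 n$ that remains for general simple graphs.

The lower bound is proved on graphs whose components are the cycles of a permutation $\pi$. The argument has three steps:
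\begin{itemize}
\item define a notion of \emph{rank} for functions of $\pi$, and show that each query multiplies the rank of the acceptance probability by at most a constant;
\item define probability measures $\nu_t$ on permutations, such that the $\nu_t$-average of a function of rank $K$ is a polynomial in $t$ of degree less than $K$;
\item show that the $\nu_t$-probability of being connected changes too quickly near $t=1$ for a polynomial of low degree.
\end{itemize}

Section~\ref{sec:models} recalls the models. The first step is the object of Section~\ref{sec:rank} (Theorem~\ref{thm:rank}), and the other two are carried out in Section~\ref{sec:cycles} (Theorems~\ref{thm:degree} and~\ref{thm:lower}). Section~\ref{sec:waves}, which can be read independently of those two sections, contains the algorithms.

\subsection{Motivations and Perspectives}

\subsubsection{A Polynomial Method for Global Queries}

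The polynomial method \cite{NS94,BBC01} bounds the degree of an acceptance probability, symmetrises it to a polynomial in one variable, and applies Markov's inequality. We follow this plan, but we cannot use the ordinary degree, which a single global query may already make as large as possible. Rank takes its place. The symmetrisation comes from a classical identity between determinants and permanents, which is known from the enumeration of Hamiltonian cycles \cite{GJ81} and from the theory of immanants \cite{MW85}. Our contribution is to read this identity as a statement about probability measures which concentrate on connected graphs.

\subsubsection{Components without Edges}

The algorithms of \cite{LSZ21,AL21} merge clusters during $O(\log n)$ rounds, and each round searches for neighbours at a polylogarithmic cost. Our algorithm does not search for neighbours. It assigns to each vertex a random signature, so that adjacent vertices have close signatures and vertices of different components do not.

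The signatures are arrival times of waves with exponentially shifted starting times. Such shifts are due to Miller, Peng and Xu \cite{MPX13}; see also \cite{EN19}. Running several waves behind one another, and telling them apart modulo $3$, is familiar from radio networks \cite{GH13}. What we need to show is that $O(\log n)$ such waves can be run in $O(\log n)$ steps while keeping enough randomness to separate the components.

\section{Global Queries: Oracles and Quantum Algorithms}\label{sec:models}

We fix here the models and the two external results that we use. Graphs are undirected, have no loops, and have vertex set $V=\{1,\dots,n\}$. In a weighted graph, the edges are the pairs of positive weight.

An \emph{oracle} associates to a graph $G$ and a question $\xi$, taken from a finite set, an answer $\Ocal_G(\xi)$. Our lower bound applies to the following class of oracles.

\begin{definition}[Product Oracles]
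Let $\Sigma$ be a set of $q\geqslant 2$ elements of a unital ring. An oracle is a \emph{$q$-ary product oracle} if each question $\xi$ determines a vector $x_\xi\in\Sigma^n$, and $\Ocal_G(\xi)$ is a function of $\xi$ and $Ax_\xi$.
\end{definition}

\begin{example}
Matrix--vector queries and cut queries are binary product oracles. So are the additive queries $x\mapsto x^TAx/2$ and the matrix cut queries $(x,y)\mapsto y^TAx$ of \cite{LSZ21}. Another example is the \emph{boundary query}, which returns the set $\partial S$ of vertices outside $S$ that have a neighbour in $S$; this is the master query of \cite{AL21}. The product of $A$ with an arbitrary vector over $\mathbb{F}_q$ is a $q$-ary product oracle.
\end{example}

For quantum algorithms, the answers are encoded in a finite abelian group and the oracle acts as the unitary
\[
|\xi,y,z\rangle\mapsto|\xi,y+\Ocal_G(\xi),z\rangle .
\]
An algorithm with $T$ queries starts from a fixed state, alternates $T$ calls to the oracle with unitaries that do not depend on $G$, and ends with a measurement. Inverse queries are obtained by negating $y$ before and after a query, and controlled queries by adding a question whose answer is always $0$. Randomised algorithms are special cases of quantum algorithms.

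\begin{proposition}[A.~A.~Markov, see {\cite[Section 5.1]{BE95}}]\label{prop:markov}
If a real polynomial $P$ of degree at most $d$ maps $[0,1]$ into $[0,1]$, then $|P'(t)|\leqslant d^2$ for all $t\in[0,1]$.
\end{proposition}

This is the usual statement on $[-1,1]$, applied to $s\mapsto 2P((s+1)/2)-1$. The next result is an extension of the Bernstein--Vazirani algorithm.

\begin{proposition}[Lee, Santha and Zhang {\cite[Lemma 9]{LSZ21}}]\label{prop:bv}
Let $w\in\{0,\dots,N-1\}^k$. Given an oracle which returns $\sum_{i\in X}w_i \bmod N$ for any $X\subseteq\{1,\dots,k\}$, a quantum algorithm learns $w$ without error using $\lceil\log_2 N\rceil$ queries.
\end{proposition}

\section{Permutations, Rank and Acceptance Probabilities}\label{sec:rank}

We describe in this section the hard instances, and the space of functions to which the acceptance probability of an algorithm belongs.

\subsection{First Definitions}

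Let $m=\lfloor n/3\rfloor$, and let $S_m$ be the group of permutations of $\{1,\dots,m\}$. We fix a partition of $V$ into $m$ paths, each having at least three vertices. The endpoints of the $i$-th path are denoted by $a_i$ and $b_i$.

\begin{definition}[Graph of a Permutation]
For $\pi\in S_m$, the graph $G_\pi$ consists of the $m$ fixed paths and the edges $\{b_i,a_{\pi(i)}\}$ for $1\leqslant i\leqslant m$.
\end{definition}

The graph $G_\pi$ is simple and $2$-regular, and its components correspond to the cycles of $\pi$. In particular, it is connected if and only if $\pi$ is an $m$-cycle.

\begin{definition}[Rank]
To a complex $m\times m$ matrix $M$ we associate the function
\[
[M]:S_m\to\mathbb{C},\qquad [M](\pi)=\prod_{i=1}^m M_{i,\pi(i)} .
\]
We write $\Pcal_K$ for the linear span of the functions $[M]$ such that $M$ has rank at most $K$. An element of $\Pcal_K$ is said to have \emph{rank at most $K$}.
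\end{definition}

Notice that we put no restriction on the number of terms in a linear combination, nor on the size of its coefficients.

\begin{lemma}\label{lem:product}
The constants belong to $\Pcal_1$, and each $\Pcal_K$ is closed under complex conjugation. If $f\in\Pcal_K$ and $g\in\Pcal_L$, then $fg\in\Pcal_{KL}$.
\end{lemma}

\begin{proof}
The all-ones matrix has rank one, and conjugation preserves the rank of a matrix. For the last claim, we have $[M][N]=[M\circ N]$, where $\circ$ is the entrywise product. If $M=\sum_{r=1}^K u_rv_r^T$ and $N=\sum_{s=1}^L u'_s{v'_s}^{T}$, then
\[
M\circ N=\sum_{r,s}(u_r\circ u'_s)(v_r\circ v'_s)^T
\]
has rank at most $KL$. We conclude by bilinearity.
\end{proof}

\subsection{The Rank of an Algorithm}

\begin{lemma}\label{lem:query}
Let $\Ocal$ be a $q$-ary product oracle. For every question $\xi$ and answer $y$, the function $\pi\mapsto\ind[\Ocal_{G_\pi}(\xi)=y]$ belongs to $\Pcal_{q^2}$.
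\end{lemma}

\begin{proof}
Let $x=x_\xi$. We write the adjacency matrix of $G_\pi$ as $A_0+B_\pi$, where $A_0$ accounts for the fixed paths. The answer is a function of $\xi$ and $B_\pi x$, so the function in the statement is a finite sum of functions $\pi\mapsto\ind[B_\pi x=w]$. It suffices to treat one of them.

The vector $B_\pi x$ has the entry $x(a_{\pi(i)})$ at $b_i$, the entry $x(b_i)$ at $a_{\pi(i)}$, and zeros elsewhere. If $w$ is non-zero at some vertex that is not an endpoint, the function vanishes identically. Otherwise it equals $[M][N]$, where
\[
M_{ij}=\ind[x(a_j)=w(b_i)],\qquad N_{ij}=\ind[x(b_i)=w(a_j)] .
\]
The $j$-th column of $M$ depends only on $x(a_j)$, and the $i$-th row of $N$ depends only on $x(b_i)$. Both matrices thus have rank at most $q$, and Lemma~\ref{lem:product} applies.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $p(\pi)$ be the probability that a quantum algorithm making $T$ queries to a $q$-ary product oracle accepts $G_\pi$. Then $p\in\Pcal_{q^{4T}}$.
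\end{theorem}

\begin{proof}
Each entry of the matrix of the oracle is either zero or one of the functions of Lemma~\ref{lem:query}. The other unitaries take linear combinations of amplitudes with constant coefficients. By induction, every amplitude after $T$ queries belongs to $\Pcal_{q^{2T}}$. Finally, $p$ is a linear combination of products of an amplitude with the conjugate of an amplitude, and we use Lemma~\ref{lem:product} once more.
\end{proof}

\section{Cycles, Determinants and the Lower Bound}\label{sec:cycles}

We now show that a function of low rank cannot recognise the $m$-cycles. To this end we introduce a family of measures which moves from the uniform measure on $S_m$ to the uniform measure on $m$-cycles.

\subsection{Measuring Cycles}

Let $P_\pi$ be the permutation matrix of $\pi$. We have
\[
\det(I-tP_\pi)=\prod_{c}(1-t^{|c|}),
\]
where $c$ ranges over the cycles of $\pi$, fixed points included. For $X\subseteq\{1,\dots,m\}$, we write $M_X$ for the principal submatrix of $M$ indexed by $X$, and $\bar X$ for the complement of $X$. The determinant and the permanent of the empty matrix are $1$. The following identity is classical \cite{GJ81,MW85}, and we include its short proof.

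\begin{lemma}\label{lem:detper}
For every $m\times m$ matrix $M$,
\[
\sum_{\pi\in S_m}\det(I-tP_\pi)\,[M](\pi)=\sum_{X}(-t)^{|X|}\det(M_X)\per(M_{\bar X}).
\]
\end{lemma}

\begin{proof}
A term in the expansion of $\prod_c(1-t^{|c|})$ is a choice of cycles, that is, of a set $X$ with $\pi(X)=X$. If $j$ cycles are chosen, the term is $(-1)^jt^{|X|}=(-t)^{|X|}\sgn(\pi|_X)$. We now fix $X$ and sum over the permutations which preserve it. Their restrictions to $X$ give $\det(M_X)$, and their restrictions to $\bar X$ give $\per(M_{\bar X})$.
\end{proof}

\begin{definition}[Cycle Measures]
For $\pi\in S_m$, we define
\[
\nu_t(\pi)=\frac{1}{m!}\,\frac{\det(I-tP_\pi)}{1-t}.
\]
Since $\pi$ has at least one cycle, this is a polynomial in $t$, and it is defined at $t=1$. For a function $f$ on $S_m$, we write $\E_tf=\sum_\pi\nu_t(\pi)f(\pi)$.
\end{definition}

\begin{proposition}\label{prop:measure}
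For $t\in[0,1]$, $\nu_t$ is a probability measure. The set $\mathcal{C}$ of $m$-cycles has measure
\[
\nu_t(\mathcal{C})=\frac{1+t+\dots+t^{m-1}}{m}.
\]
In particular, $\nu_1(\mathcal{C})=1$, and $\nu_t(\mathcal{C})\leqslant\frac{1}{m(1-t)}$ for $t<1$.
\end{proposition}

\begin{proof}
Each factor $1-t^{|c|}$ is non-negative on $[0,1]$. Hence $\nu_t\geqslant0$ for $t<1$, and also for $t=1$ by continuity.

We apply Lemma~\ref{lem:detper} to the all-ones matrix. Only the sets with $|X|\leqslant1$ contribute, and they give $m!-t\,m\,(m-1)!=m!\,(1-t)$. The total mass is therefore $1$. Lastly, there are $(m-1)!$ permutations in $\mathcal{C}$, and each has determinant $1-t^m$.
\end{proof}

\begin{theorem}\label{thm:degree}
If $f\in\Pcal_K$, then $t\mapsto\E_tf$ is a polynomial of degree at most $K-1$.
\end{theorem}

\begin{proof}
By linearity we may suppose that $f=[M]$ with $M$ of rank at most $K$. Then $\det(M_X)=0$ whenever $|X|>K$. By Lemma~\ref{lem:detper}, the polynomial $(1-t)\,\E_tf$ has degree at most $K$.
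\end{proof}

\subsection{The Lower Bound}

Proposition~\ref{prop:measure} shows that the probability of being connected falls by a constant when $1-t$ grows from $0$ to a constant multiple of $1/m$. It remains to compare this with Markov's inequality.

\begin{theorem}\label{thm:lower}
Let $\alpha\geqslant0$ and $0<\delta\leqslant1$. Consider a quantum algorithm making $T$ queries to a $q$-ary product oracle. Suppose that it accepts each connected $G_\pi$ with probability at least $\alpha+\delta$, and each disconnected $G_\pi$ with probability at most $\alpha$. Then
\[
q^{8T}\geqslant\frac{\delta^2m}{4}.
\]
\end{theorem}

\begin{proof}
If $\delta m<2$, the right-hand side is less than $1$ and there is nothing to prove. We thus suppose that $\delta m\geqslant2$, and set $t_*=1-\frac{2}{\delta m}\in[0,1)$.

Let $p$ be the acceptance probability and $P(t)=\E_tp$. By Theorems~\ref{thm:rank} and~\ref{thm:degree}, $P$ is a polynomial of degree less than $q^{4T}$. By Proposition~\ref{prop:measure}, it maps $[0,1]$ into $[0,1]$, and
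\[
P(1)\geqslant\alpha+\delta,\qquad P(t_*)\leqslant\alpha+\nu_{t_*}(\mathcal{C})\leqslant\alpha+\frac\delta2 .
\]
Proposition~\ref{prop:markov} now gives
\[
\frac{\delta}{2}\leqslant P(1)-P(t_*)\leqslant q^{8T}(1-t_*)=q^{8T}\,\frac{2}{\delta m}. \qedhere
\]
\end{proof}

Taking $q=2$ and $\alpha=\delta=1/3$, and using $m\geqslant n/4$ for $n\geqslant8$, we obtain $2^{8T}\geqslant n/144$. This proves the first part of Theorem~\ref{thm:main}.

\begin{remark}
The bound remains $\Omega(\log n)$ when the advantage $\delta$ is only $n^{-1/2+\varepsilon}$, for any fixed $\varepsilon>0$. For products over $\mathbb{F}_q$ and constant $\delta$, it is $\Omega(\log n/\log q)$.
\end{remark}

\subsection{Digression: Two-Party Communication}

The same determinant explains why our proof has to look at the form of the queries, and not only at the number of bits they carry. Suppose that two players hold permutations $\sigma$ and $\tau$. By the Cauchy--Binet formula, $\det(I-tP_\sigma P_\tau)$ is a combination of at most $4^m$ products of a minor of $P_\sigma$ with a minor of $P_\tau$. Its derivative at $t=1$ is $-m$ if the composite permutation is an $m$-cycle, and $0$ otherwise.

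The communication matrix of this problem therefore has rank $2^{O(m)}$, a fact due to Raz and Spieker \cite{RS95}. On these instances, communication bounds based on matrix rank cannot exclude that a constant number of queries suffices.

\section{Waves and the Upper Bound}\label{sec:waves}

We now construct the algorithm. It uses only boundary queries, each of which is obtained from one matrix--vector query because the weights are non-negative. We write $d(u,v)$ for the least number of edges on a path from $u$ to $v$, with $d(u,v)=\infty$ if there is no such path.

\subsection{First Definitions}

We fix the parameters
\[
\ell=2\lceil2\log_2n\rceil,\qquad \gamma=16,\qquad\beta=18 .
\]
The algorithm draws independent exponential random variables $\epsilon_{u,j}$ of mean $1$, for $u\in V$ and $1\leqslant j\leqslant\ell$.

\begin{definition}[Waves]
For $1\leqslant k\leqslant\ell$, the \emph{starting time} of the $k$-th wave at $u$ and its \emph{arrival time} at $v$ are the integers
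\[
s_k(u)=k+\Big\lceil\beta\min_{k\leqslant j\leqslant \ell}\ln\big(\gamma^j\epsilon_{u,j}\big)\Big\rceil,
\qquad
\tau_k(v)=\min_{u\in V}\big(s_k(u)+d(u,v)\big).
\]
The \emph{signature} of $v$ is the sequence $(\tau_1(v),\dots,\tau_\ell(v))$. Two signatures are \emph{close} if they differ by at most $1$ in every coordinate.
\end{definition}

The starting times are known to the algorithm. The minimum over $j$ and the term $k$ ensure that $s_{k+1}(u)\geqslant s_k(u)+1$, so that no wave overtakes the preceding one. The following relations are immediate from the definition:
\begin{align}
\tau_{k+1}(v)&\geqslant\tau_k(v)+1,\label{eq:order}\\
\tau_k(v)&=\min\Big(s_k(v),\,1+\min_{u\text{ adjacent to }v}\tau_k(u)\Big).\label{eq:bfs}
\end{align}
By \eqref{eq:bfs}, adjacent vertices always have close signatures.

\subsection{Computing the Signatures}

\begin{definition}[Heights]
The \emph{height} $h_t(v)$ of $v$ at the integer time $t$ is the number of indices $k$ such that $\tau_k(v)\leqslant t$.
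\end{definition}

By \eqref{eq:order}, we have $h_t(v)\geqslant k$ if and only if $\tau_k(v)\leqslant t$, and a height increases by at most one at each step.

\begin{lemma}\label{lem:lipschitz}
If $u$ and $v$ are adjacent, then $|h_t(u)-h_t(v)|\leqslant1$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $h_t(u)\geqslant k+1$ with $k\geqslant1$. Then $\tau_{k+1}(u)\leqslant t$, hence $\tau_k(u)\leqslant t-1$ by \eqref{eq:order}. By \eqref{eq:bfs}, we get $\tau_k(v)\leqslant t$, that is, $h_t(v)\geqslant k$. The roles of $u$ and $v$ can be exchanged.
\end{proof}

\begin{proposition}\label{prop:compute}
Let $t_0=\min_{u,k}s_k(u)-1$ and $t_1=\max_{u,k}s_k(u)$. All signatures can be computed exactly with $3(t_1-t_0)$ boundary queries.
\end{proposition}

\begin{proof}
All heights are $0$ at time $t_0$ and $\ell$ at time $t_1$, and the signatures can be read from the heights at the times in between. It is thus enough to compute $h_{t+1}$ from $h_t$ with three queries. We ask for the boundaries of the sets
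\[
L_r=\{u: h_t(u)\equiv r \pmod 3\},\qquad r\in\mathbb{Z}/3\mathbb{Z}.
\]

Let $v$ be a vertex with $h_t(v)<\ell$, and let $k=h_t(v)+1$. By \eqref{eq:bfs}, its height becomes $k$ at time $t+1$ if and only if $s_k(v)\leqslant t+1$ or some neighbour $u$ satisfies $h_t(u)\geqslant k$. The first condition is known to the algorithm. By Lemma~\ref{lem:lipschitz}, the height of a neighbour belongs to $\{k-2,k-1,k\}$, so the second condition says that $v$ has a neighbour in $L_{k\bmod3}$. As $v$ does not belong to this set, this is equivalent to $v\in\partial L_{k\bmod 3}$.
\end{proof}

\subsection{Separating the Components}

We now show that a signature is unlikely to be close to any given sequence. The independence of records used in the proof is a standard fact of record theory \cite{Nev01}, and we recall its argument.

\begin{lemma}\label{lem:small}
For every vertex $v$ and every $y\in\mathbb{Z}^\ell$, the signature of $v$ is close to $y$ with probability at most $2^{1-\ell}$.
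\end{lemma}

\begin{proof}
Letting $u$ range over the component of $v$, we define
\[
Y_j=\gamma^j\min_u\big(\epsilon_{u,j}\,e^{d(u,v)/\beta}\big),\qquad W=\sum_ue^{-d(u,v)/\beta}.
\]
The $Y_j$ are independent exponential variables with rates $\lambda_j=W\gamma^{-j}$. Rounding up commutes with taking minima and with adding integers, so that
\begin{equation}\label{eq:tau}
\tau_k(v)=k+\Big\lceil\beta\min_{j\geqslant k}\ln Y_j\Big\rceil .
\end{equation}
We call $k$ a \emph{record} if $Y_k<Y_j$ for all $j>k$. We have
\[
\Pr[k\text{ is not a record}]=\frac{\sum_{j>k}\lambda_j}{\sum_{j\geqslant k}\lambda_j}\leqslant\frac1\gamma=\frac1{16}.
\]

These events are mutually independent. Indeed, by lack of memory, the minimum of the family $(Y_j)_{j>k}$ is independent of the order in which its members are ranked. The ranking determines which indices $j>k$ are records, while $Y_k$ and the minimum determine whether $k$ is a record.

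Suppose now that $k$ is a record and that $|\tau_k(v)-y_k|\leqslant1$. By \eqref{eq:tau}, $\ln Y_k$ belongs to the fixed interval
\[
J_k=\Big(\frac{y_k-k-2}{\beta},\frac{y_k-k+1}{\beta}\Big].
\]
The density of $\ln Y_k$ is a translate of $z\mapsto e^{z-e^z}$, which is bounded by $1/e$. Hence
\[
\Pr[\ln Y_k\in J_k]\leqslant\frac{3}{e\beta}<\frac1{16},
\]
and these events are independent for distinct $k$.

If the signature is close to $y$, there is therefore a set of $\ell/2$ indices such that either none of them is a record, or all of them satisfy $\ln Y_k\in J_k$. A union bound gives a probability of at most
\[
2\binom{\ell}{\ell/2}16^{-\ell/2}\leqslant2^{1-\ell}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For $n\geqslant8$, the connected components of a graph can be found with probability at least $1-1/n$ using $O(\log n)$ boundary queries.
\end{theorem}

\begin{proof}
The algorithm gives up if some $\epsilon_{u,j}$ lies outside $[n^{-4},n^4]$. This has probability at most $2\ell n^{-3}\leqslant\frac1{2n}$, since $4\ell\leqslant n^2$. Otherwise, all starting times satisfy
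\[
-4\beta\ln n\leqslant s_k(u)\leqslant\ell+1+\beta(\ell\ln\gamma+4\ln n).
\]
Hence $t_1-t_0=O(\log n)$, and Proposition~\ref{prop:compute} computes the signatures with $O(\log n)$ queries.

Let $H$ be the graph in which two vertices are adjacent when their signatures are close. The algorithm outputs the components of $H$. Every edge of $G$ is an edge of $H$, so the output is correct unless $H$ joins two vertices $u,v$ from different components of $G$.

The signatures of such vertices depend on disjoint sets of random variables, and are thus independent. Conditioning on the signature of $u$, Lemma~\ref{lem:small} shows that they are close with probability at most $2^{1-\ell}\leqslant2n^{-4}$. There are fewer than $n^2/2$ pairs, so this failure has probability at most $n^{-2}\leqslant\frac1{2n}$.
\end{proof}

This proves the second part of Theorem~\ref{thm:main}.

\subsection{Example: Cut Queries and Forests}

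The last part of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper} and the simulation below, which is that of \cite{LSZ21,AL21}.

\begin{lemma}
Suppose that the weights are integers and that all weighted degrees are at most $\Delta\geqslant1$. A boundary query can then be answered without error using $O(\log(\Delta+1))$ quantum cut queries.
\end{lemma}

\begin{proof}
Let $S\subseteq V$. For $v\notin S$, let $w_v\in\{0,\dots,\Delta\}$ be the total weight of the edges between $v$ and $S$. For every $X\subseteq V\setminus S$,
\[
\sum_{v\in X}w_v=\tfrac12\big(\cut(X)+\cut(S)-\cut(X\cup S)\big).
\]
This sum can be evaluated in superposition, and the intermediate values erased, with a constant number of cut queries. Proposition~\ref{prop:bv} with $N=\Delta+1$ recovers $w$, and $\partial S$ is the support of $w$.
\end{proof}

Both of our bounds also carry over to the recognition of forests.

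\begin{corollary}
The randomised and quantum matrix--vector complexities of deciding whether a simple graph is a forest are $\Theta(\log n)$.
\end{corollary}

\begin{proof}
A graph with $c$ components is a forest if and only if it has $n-c$ edges. Theorem~\ref{thm:upper} gives $c$, and the product $A\ind$ gives the number of edges.

For the lower bound, we delete from every $G_\pi$ the same edge of the first fixed path. The resulting graph is a forest if and only if $\pi$ is an $m$-cycle. This changes only the matrix $A_0$ in the proof of Lemma~\ref{lem:query}, so the proof of Theorem~\ref{thm:lower} applies unchanged.
\end{proof}

\section{Perspectives}

We have shown that connectivity takes $\Theta(\log n)$ matrix--vector queries, and that quantum algorithms save at most a constant factor in this model. The lower bound holds for every binary product oracle, while the upper bound needs only boundary queries.

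The main remaining question is whether $O(\log n)$ quantum cut queries suffice on graphs of unbounded degree. Our additional factor comes from the exact simulation of boundary queries. One could replace this simulation by a constant number of random parity tests, but a vertex would then sometimes miss a wave. Lemma~\ref{lem:lipschitz} would fail, and heights could no longer be compared modulo $3$. A version of the algorithm which tolerates such misses would close the gap.

Finally, Theorem~\ref{thm:degree} applies to any function of low rank, whether or not it comes from a query algorithm. It does not reach general two-party protocols, and it leaves open whether the quantum communication complexity of connectivity is $\Theta(n\log n)$.

\end{document}
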